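\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\HK}{{\rm HK}}
\newcommand{\sphere}{\mathbb S^3}
\newcommand{\pair}{(\sphere,\HK)}
\newcommand{\Compl}[1]{E(#1)}
\newcommand{\rnbhd}[1]{\mathfrak N(#1)}
\newcommand{\Sym}[1]{\mathcal{MCG}(\sphere,#1)}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}

\title[Unknotting annuli and waves]{Unknotting annuli, waves and handlebody-knot symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Y.-S. Wang states that an irreducible genus two handlebody-knot with a unique unknotting annulus of type $2$ has no non-trivial symmetry. We give a short proof that takes place on the Heegaard surface produced by the annulus. It needs no finiteness theorem, no atoroidality and no classification of knot tunnels. The main tool is an outermost arc argument in a four-holed sphere.
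\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{symmetry group} $\Sym X$ of a subspace $X\subset\sphere$ consists of the self-homeomorphisms of the pair $(\sphere,X)$, orientation-reversing ones included, up to isotopy preserving $X$. Here $X$ will be a genus two handlebody $\HK$, and $\pair$ is called a \emph{handlebody-knot}. It is \emph{irreducible} if $\partial\HK$ is incompressible in the exterior $\Compl\HK:=\overline{\sphere-\HK}$. It is \emph{trivial} if $\HK$ is standardly embedded, which by Waldhausen \cite{Wal:68} is the same as $\Compl\HK$ being a handlebody.

The symmetries of the trivial handlebody-knot were determined by Goeritz \cite{Goe:33}, Scharlemann \cite{Sch:04}, Akbas \cite{Akb:08} and Cho \cite{Cho:08}. For non-trivial atoroidal handlebody-knots, Funayoshi-Koda \cite{FunKod:20} proved that the symmetry group is finite. The group has since been computed for several classes, with the help of the annulus classification of Koda-Ozawa \cite{KodOza:15} and the JSJ decomposition; see \cite{Wan:21,Wan:23,Wan:24,KodOzaWan:25}.

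Following Koda \cite{Kod:15}, we call a properly embedded annulus $A\subset\Compl\HK$ \emph{unknotting} if attaching a regular neighborhood $\rnbhd A\subset\Compl\HK$ to $\HK$ yields a trivial handlebody-knot $\HK_A$. An essential annulus has \emph{type $2$} when one of its boundary circles bounds a disk in $\HK$ and the other does not. There are two \emph{subtypes}, according to whether this disk separates $\HK$. An unknotting annulus $A$ of type $2$ is \emph{unique} if every unknotting annulus of its subtype can be moved onto $A$ by an isotopy of $\pair$. Uniqueness among all unknotting annuli of type $2$ implies this condition. Our purpose is to reprove the main theorem of Wang \cite{Wan:21}.

\begin{theorem}[\textbf{Wang}]\label{teo:main}
Let $\pair$ be irreducible, and let $A$ be an unknotting annulus of type $2$. If $A$ is unique, then $\Sym\HK=1$.
\end{theorem}

\begin{corollary}
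No such handlebody-knot is equivalent to its mirror image.
\end{corollary}

The proof in \cite{Wan:21} first shows that $\Compl\HK$ is atoroidal, in order to apply the finiteness theorems of Cho-Koda \cite{ChoKod:13} and Funayoshi-Koda \cite{FunKod:20}. It then treats four cases, by subtype and by orientation. These draw on the results of Cho-McCullough \cite{ChoMcC:09} on symmetric tunnels, Kobayashi's classification of tunnels of two-bridge knots \cite{Kob:99}, and Yagasaki's work on embedding spaces \cite{Yag:05}.

None of these is used here. The two sides of $A$ give two curves on the Heegaard surface $\partial\HK_A$, and each symmetry preserves this pair. With one exception, the pair singles out a standard Heegaard diagram of $\sphere$, together with a slope $p/q$, $q\geq3$, in that diagram. A symmetry acts on slopes by $t\mapsto\pm t+n$, $n\in\Z$, and such a map fixes $p/q$ only if it is the identity. This one observation covers both subtypes and both orientations. In the exceptional case $q=2$, and we construct a second unknotting annulus. Besides Waldhausen's theorem, we quote only the four standard facts listed in Section \ref{sec:prelim}.

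The passage from $\HK$ to $\HK_A$ is that of \cite{Kod:15,Wan:21}. Theorem \ref{teo:stabilizer} is in substance part of the description of the Goeritz action in \cite{ChoMcC:09}: the slope of a wave appears in Section $7$ there, and the system found in Lemma \ref{lm:nearest} corresponds to the first pair on a principal path. Lemma \ref{lm:height} is a variant of \cite[Theorem $2.3$]{Cho:08}, and its four arcs come from Cho's proof; we finish with waves where Cho uses primitive words in a free group. Waves in genus two diagrams were also exploited by Homma-Ochiai-Takahashi \cite{HomOchTak:80} and Berge \cite{Ber:20}, and following a projection along a path is a familiar device from Masur-Minsky \cite{MasMin:00}. The contribution of this note is the direct route. A shortest path replaces the structure theory of disk complexes, and a comparison of Dehn twists replaces the finiteness theorems.

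\section{Preliminaries}\label{sec:prelim}

This section sets up notation, lists the facts we quote, and proves two lemmas on curves in a genus two surface.

Three-manifolds and their maps are piecewise linear, and $\rnbhd{\cdot}$ denotes a regular neighborhood. Let $\Sigma$ be a closed orientable surface of genus two with a hyperbolic metric. A \emph{curve} in $\Sigma$ is an isotopy class of essential circles, always drawn as a geodesic. We write $i(\cdot,\cdot)$ for the geometric intersection number, and say that two sets of curves \emph{cross} if it is positive. The Dehn twist about $x$ is $\tau_x$.

\begin{enumerate}
\item[(F1)] The hyperelliptic involution $\iota$ is an orientation-preserving isometry of $\Sigma$. It acts as $-1$ on $H_1(\Sigma)$ and maps every simple closed geodesic to itself \cite{HaaSus:89}. Hence it exchanges the two sides of every non-separating curve.

\item[(F2)] Remove from the $(X,Y)$-plane small disks about the points of $\Z^2$, and divide by the group generated by the half-turns about these points. The quotient is a four-holed sphere. Its essential non-peripheral circles are, up to isotopy, the images of the lines of slope $p/q\in\mathbb Q\cup\{\infty\}$, and distinct ones cross. A homeomorphism acts on the slopes by an element of ${\rm PGL}(2,\Z)$, whose determinant is $1$ exactly when orientation is preserved. A homeomorphism that preserves orientation, every slope and one boundary circle is isotopic to the identity \cite[Section $2.2.5$]{FarMar:11}.

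\item[(F3)] Let $C\subset\Sigma$ be a union of disjoint, non-parallel essential circles, and let $g$ be a homeomorphism preserving $\rnbhd C$. If $g$ is isotopic to the identity, it is so through homeomorphisms preserving $\rnbhd C$. If the restriction of $g$ to $\overline{\Sigma-\rnbhd C}$ is isotopic to the identity, then $g$ is isotopic to a product of powers of Dehn twists about components of $C$ \cite[Sections $1.2$ and $3.6$]{FarMar:11}.

\item[(F4)] A homeomorphism of a handlebody that fixes the boundary pointwise is isotopic to the identity relative to the boundary. (Cut along disks and apply the Alexander trick.)
\end{enumerate}

Let $V$ be a handlebody bounded by $\Sigma$. A \emph{meridian} of $V$ is a curve bounding a disk in $V$, and a \emph{cut system} is a pair $e=\{x,y\}$ of disjoint non-separating meridians. Cutting $\Sigma$ along $e$ gives a four-holed sphere $\Sigma_e$ with boundary circles $x^\pm,y^\pm$. A \emph{slope} of $e$ is a curve in the interior of $\Sigma_e$. Every slope is a meridian, because the disks bounded by $x,y$ cut $V$ into a ball. A slope separates $\Sigma$ exactly when it separates $x^+\cup x^-$ from $y^+\cup y^-$.

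A \emph{wave} of $e$ is an essential arc $\omega\subset\Sigma_e$ with both ends on one boundary circle, its \emph{base}. It cuts $\Sigma_e$ into an annulus and a pair of pants. A thin neighborhood of the union of $\omega$ and its base has one non-peripheral boundary circle, called the \emph{slope of $\omega$}.

\begin{lemma}[\textbf{Waves}]\label{lm:waves}
Let $e=\{x,y\}$ be a cut system of $V$, and let $\Delta\not\subset e$ be a set of disjoint meridians of $V$.
\begin{enumerate}
\item If $\Delta$ crosses $e$, then it contains a wave of $e$, and $i(\Delta,x)\neq i(\Delta,y)$.
\item The slopes of the waves in $\Delta$ and the slopes belonging to $\Delta$ are all one and the same slope $\sigma_e(\Delta)$.
\item If $\Delta$ crosses $e$, then $\sigma_e(\Delta)$ is non-separating, and together with one of $x,y$ it forms a cut system that crosses $\Delta$ fewer times than $e$ does.
\end{enumerate}
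\end{lemma}

\begin{proof}
If $\Delta$ does not cross $e$, then $\Delta-e$ consists of slopes, hence of a single slope. So assume it does. Take a disk bounded by a member of $\Delta$ that crosses $e$, and arrange that it meets the disks bounded by $x,y$ in arcs only. An outermost arc cuts off a subdisk meeting $\Sigma$ in a wave $\omega\subset\Delta$. Say its base is $x^+$, and let $\sigma$ be its slope.

Let $h$ be the boundary circle of $\Sigma_e$ that $\omega$ encloses in an annulus. Every arc of $\Delta$ starting on $h$ ends on $x^+$, and $x^+$ also carries both ends of $\omega$. So $x^+$ carries more endpoints than $h$. It follows that $h\neq x^-$ and $i(\Delta,x)>i(\Delta,y)$. This proves (1), and shows that every wave in $\Delta$ is based at $x^+$ or $x^-$.

Two disjoint waves with different bases have disjoint, hence equal, slopes. Likewise, a slope disjoint from a wave is the slope of that wave. By (F1), $\iota(\omega)$ is a wave in $\Delta$ with base $x^-$ and slope $\sigma$. Comparing any other wave or slope in $\Delta$ with $\omega$ or with $\iota(\omega)$ gives (2).

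Finally, $\sigma$ separates $x^+\cup h$ from the other two circles, so it does not separate $\Sigma$. It is isotopic to the union of $\omega$ and a subarc of $x$, so $i(\Delta,\sigma)<i(\Delta,x)$. Thus $\{\sigma,y\}$ satisfies (3).
\end{proof}

By (2), any two such sets of meridians satisfy
\begin{equation}\label{eq:nested}
\Delta\subset\Delta'\quad\Longrightarrow\quad\sigma_e(\Delta)=\sigma_e(\Delta').
\end{equation}

Now let $\sphere=W\cup_\Sigma H$ be a Heegaard splitting of genus two.

\begin{definition}
A cut system $e$ of $W$ is \emph{standard} if some meridian $r$ of $H$ does not cross $e$.
\end{definition}

Standard systems exist, since $W$ is standardly embedded. Let $e=\{x,y\}$ be one. The curve $r$ is $x$, $y$ or a slope, so it bounds disks on both sides of $\Sigma$. These form a sphere, and therefore $r$ separates $\Sigma$, into once-holed tori containing $x$ and $y$, respectively. The disk in $H$ cuts $H$ into two solid tori. Their meridians $u$ and $v$ lie in the respective once-holed tori, and $H_1(\sphere)=0$ forces
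\[
i(x,u)=i(y,v)=1,\qquad i(x,v)=i(y,u)=0.
\]
Identify $\Sigma_e$ with the model in (F2) so that the lines $X=k$ project to $u$ for even $k$ and to $v$ for odd $k$. Then $r$ is the slope $\infty=1/0$. The slope $p/q$, in lowest terms with $q\geq0$, crosses each of $u$ and $v$ exactly $q$ times, and it separates $\Sigma$ exactly when $q$ is even. We call $q=i(p/q,r)/2$ its \emph{height}.

\begin{lemma}[\textbf{Heights}]\label{lm:height}
Let $e=\{x,y\}$ be standard.
\begin{enumerate}
\item If a slope $s$ has height $1$, then $\{x,s\}$ and $\{y,s\}$ are standard.
\item If $\Delta\not\subset e$ is a set of disjoint meridians of $W$ and $\sigma_e(\Delta)$ has height at least $2$, then $\Delta$ crosses every meridian of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $i(s,v)=1$, the curve $\partial\rnbhd{s\cup v}$ is a meridian of $H$, and it misses both $x$ and $s$. For $\{y,s\}$, use $u$ in place of $v$.

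(2) Write $\sigma_e(\Delta)=p/q$. Then $\Delta$ contains either this slope or a wave of this slope. Let $\ell$ be the line through $(0,0)$ and $(q,p)$. The slope lifts to a line beside $\ell$. For the wave we may assume, exchanging the roles of $(x,u)$ and $(y,v)$ if necessary, that its base is the hole at $(0,0)$. It encloses the hole at $(q,p)$, and lifts to an arc running beside $\ell$ from the hole at $(0,0)$ to the hole at $(2q,2p)$.

As $q\geq2$, in both cases the lift passes through the lines $X=q-1$, $X=q$, $X=q+1$ in succession. The geodesic representative does the same: there are no bigons with $u\cup v$ to remove, and sliding the ends of the wave only creates crossings with $X=0$ and $X=2q$. The half-turn about $(q,p)$ exchanges the first and the last of the three unit segments crossed, and it reverses the $X$-direction. So $\Delta$ crosses one of $u,v$, say $u$, then crosses $v$, and then crosses $u$ in the opposite direction.

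Consider the cut system $b=\{u,v\}$ of $H$. We have found two arcs of $\Delta$ in $\Sigma_b$ joining one side of $u$ to $v^+$ and to $v^-$. Their images under $\iota$ are arcs of $\Delta$ joining the other side of $u$ to $v^-$ and to $v^+$. These four arcs cut $\Sigma_b$ into two disks, each meeting every boundary circle in a single interval. So no wave or slope of $b$ avoids them. By Lemma \ref{lm:waves}(1) applied to $H$, a meridian of $H$ is $u$, $v$ or a slope of $b$, or else contains a wave of $b$. In each case it crosses $\Delta$.
\end{proof}

In particular, \emph{$r$ is the only slope of $e$ that is a meridian of $H$}. Indeed, a slope of height $1$ is non-separating and so cannot bound disks on both sides, while a slope of larger height would cross itself by (2). Heights therefore do not depend on the choices made, and homeomorphisms of $(\sphere,W)$ preserve them.

\begin{definition}
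A pair of meridians of $W$ is \emph{exceptional} if it has the form $\{x,c\}$, where $\{x,y\}$ is a standard system and $c$ is one of its slopes of height $2$.
\end{definition}

\section{Unknotting annuli}\label{sec:unknotting}

In this section $\pair$ is irreducible, and $A\subset\Compl\HK$ is an annulus with $\partial A=\alpha\cup\beta$, where $\alpha$ bounds a disk in $\HK$ and $\beta$ does not.

\begin{lemma}[\textbf{Boundary curves}]\label{lm:boundary}
The circles $\alpha,\beta$ are essential and non-parallel in $\partial\HK$, and $A$ is essential. Moreover, $\beta$ has infinite order in $H_1(\HK)$, and it has non-zero algebraic intersection with a meridian $\mu$ of $\HK$ disjoint from $\alpha$.
\end{lemma}

\begin{proof}
Since $\beta$ bounds no disk in $\HK$, it is essential and not parallel to $\alpha$. If $\alpha$ bounded a disk in $\partial\HK$, the union of that disk and $A$ could be pushed to a disk in $\Compl\HK$ bounded by $\beta$, contrary to irreducibility. A compression or $\partial$-compression of $A$ would give a disk in $\Compl\HK$ bounded by $\alpha$ or by a band sum of $\alpha$ and $\beta$. These circles are essential, so neither is possible. Nor is $A$ boundary-parallel, as $\alpha,\beta$ are not parallel.

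Cut $\HK$ along a disk bounded by $\alpha$. Then $\beta$ lies on one of the resulting solid tori $U$, and it bounds no disk in $U$. Hence it is non-zero in $H_1(U)\cong\Z$, which injects into $H_1(\HK)$. Take for $\mu$ a meridian of $U$.
\end{proof}

Suppose now that $A$ is unknotting, and put
\[
W=\HK_A,\qquad H=\Compl{\HK_A},\qquad\Sigma=\partial W.
\]
The boundary of the solid torus $\rnbhd A$ consists of four longitudinal annuli. Two of them, $A_\alpha$ and $A_\beta$, are neighborhoods of $\alpha$ and $\beta$ in $\partial\HK$. The other two, $A^+$ and $A^-$, lie in $\Sigma$, and we denote their cores by $a^+$ and $a^-$. The surfaces $\Sigma$ and $\partial\HK$ have in common the subsurface
\[
F=\overline{\Sigma-(A^+\cup A^-)}=\overline{\partial\HK-(A_\alpha\cup A_\beta)}.
\]

\begin{lemma}[\textbf{The two meridians}]\label{lm:meridians}
The circles $a^+,a^-$ are non-parallel meridians of $W$, and together they cross every meridian of $H$.
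\end{lemma}

\begin{proof}
By Lemma \ref{lm:boundary}, no component of $F$ is a disk or an annulus, so $a^\pm$ are essential and non-parallel in $\Sigma$. Each is parallel to a component of $\partial A_\alpha$, which bounds a disk in $\HK\subset W$. A meridian of $H$ not crossing $a^+\cup a^-$ could be isotoped into $F$. It would then be essential in $\partial\HK$ and bound a disk in $H\subset\Compl\HK$, contrary to irreducibility.
\end{proof}

\begin{lemma}[\textbf{A second annulus}]\label{lm:second}
If $\{a^+,a^-\}$ is exceptional, then $\alpha$ separates $\partial\HK$, and $A$ is not unique.
\end{lemma}

\begin{proof}
Say $a^+=x$ and $a^-=c$, and let $y,u,v$ be as in Section \ref{sec:prelim}. The curve $c$ cuts $\Sigma$ into once-holed tori $T_1\supset x$ and $T_0\supset y$. Each of $u,v$ meets each $T_j$ in one essential arc. The two arcs in $T_1$ are not parallel, since one crosses $x$ once and the other misses it, so they cut $T_1$ into a disk. The same holds in $T_0$. Thus the disks bounded by $u$ and $v$ cut $H$ into a ball, which is a product with these two disks as top and bottom. Regluing gives
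\[
H=T\times[0,1],\qquad A^-=\partial T\times[0,1],\qquad A^+\subset T\times1,
\]
where $T$ is a once-holed torus.

The circle $\partial T\times0$ bounds $T\times0$ in $\partial\HK$, so by Lemma \ref{lm:boundary} it is not parallel to $\beta$. It is therefore parallel to $\alpha$, and $\alpha$ separates $T\times0$ from $\beta$. Choose a circle $z\subset T$ such that $z\times1$ lies in $F$ and is parallel there to $A^+\cap A_\alpha$. Put
\[
A'=z\times[0,1],\qquad\alpha'=z\times1,\qquad\beta'=z\times0.
\]
Then $\alpha'$ is parallel to $\alpha$ in $\partial\HK$, so it bounds a separating disk $D\subset\HK$. The circle $\beta'$ is non-separating and lies on the other side of $\alpha$ from $\beta$. Hence $A'$ is not isotopic to $A$.

\smallskip
\noindent\textbf{Claim: $A'$ is an unknotting annulus of the same subtype as $A$.}

Removing $\rnbhd D$ from $\HK$ leaves solid tori $U\supset\beta$ and $U'\supset\beta'$. The circle $\beta'$ is essential in $\partial U'$ and bounds the disk $A'\cup D$ outside $U'$, so it is a longitude of $U'$. In particular it bounds no disk in $\HK$. By Lemma \ref{lm:boundary}, $A'$ is essential, and it has the same subtype as $A$.

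Cut $\HK_{A'}$ along two copies of $D$, one on each side of $\rnbhd{A'}$. One piece is $U$. The other is $U'$ with a $2$-handle attached along $\beta'$, which is a ball. So $\HK_{A'}$ is a genus two handlebody.

Its exterior is $(P\times[0,1])\cup\rnbhd A$, where $P$ is the pair of pants obtained by cutting $T$ along $z$. The boundary of $P$ consists of $\partial T$ and two copies $z_1,z_2$ of $z$, and $A^+$ lies in a collar of $z_1\times1$, say. Take an arc $\delta\subset P$ with both ends on $z_2$ that separates $\partial T$ from this collar. The disk $\delta\times[0,1]$ cuts $P\times[0,1]$ into two solid tori, with longitudinal annuli $A^+$ and $A^-$, respectively. Joined by $\rnbhd A$, they form a single solid torus. So the exterior of $\HK_{A'}$ is a solid torus with one $1$-handle attached, and $A'$ is unknotting.
\end{proof}

\section{Symmetry groups}\label{sec:symmetries}

The next two statements concern an arbitrary genus two Heegaard splitting $\sphere=W\cup_\Sigma H$.

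\begin{lemma}[\textbf{The nearest standard system}]\label{lm:nearest}
Let $d$ be a non-standard cut system of $W$. There is exactly one standard system $e$ for which $\sigma_e(d)$ has height at least $3$.
\end{lemma}

\begin{proof}
Call two distinct cut systems of $W$ \emph{adjacent} if they do not cross. Starting from a standard system and applying Lemma \ref{lm:waves}(3) repeatedly with $\Delta=d$, we reach $d$ through adjacent systems. Among all paths of adjacent systems from $d$ to a standard one, choose a shortest,
\[
d=d_0,\ d_1,\ \dots,\ d_k=e.
\]
Then $d_0,\dots,d_{k-1}$ are non-standard. If $e'$ is a cut system different from $d_j$ and $d_{j+1}$, then \eqref{eq:nested} gives
\begin{equation}\label{eq:path}
\sigma_{e'}(d_j)=\sigma_{e'}(d_j\cup d_{j+1})=\sigma_{e'}(d_{j+1}).
\end{equation}

Taking $e'=e$, we get $\sigma_e(d)=\sigma_e(d_{k-1})=:s$. The system $d_{k-1}$ consists of $s$ and one curve of $e$. So $s$ is non-separating and has odd height, and this height is not $1$ by Lemma \ref{lm:height}(1).

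Any other standard system $e'$ is off the path, so $\sigma_{e'}(d)=\sigma_{e'}(e)$ by \eqref{eq:path}. Since $e$ misses a meridian of $H$, this slope has height at most $1$ by Lemma \ref{lm:height}(2).
\end{proof}

\begin{theorem}\label{teo:stabilizer}
Let $a$ be a non-exceptional pair of disjoint meridians of $W$ that together cross every meridian of $H$. Let $g$ be the mapping class of $\Sigma$ induced by a homeomorphism of $(\sphere,W)$. If $g(a)=a$, then $g=1$ or $g=\iota$.
\end{theorem}

\begin{proof}
\textbf{Claim: $g$ fixes both curves of some standard system, and also one of its slopes of height at least $3$.}

If both curves of $a$ are non-separating, put $d=a$. Otherwise $a$ contains exactly one separating curve $c$, whose disk cuts $W$ into two solid tori. Let $d$ be the pair of their meridians; the other curve of $a$ is one of these. In both cases $d$ is a cut system with $g(d)=d$.

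Suppose $d$ is non-standard. Then $g$ preserves the system $e=\{x,y\}$ of Lemma \ref{lm:nearest} and the slope $\sigma_e(d)$. It cannot exchange $x$ and $y$, because either $d$ crosses $e$ and $i(d,x)\neq i(d,y)$, or $d$ contains exactly one of $x,y$.

Suppose $d$ is standard. Then $a\neq d$ by the hypothesis on $a$. So $d=\{x,y\}$ and $a=\{x,c\}$, and $g$ fixes each of $x,y,c$. The slope $c$ has even height. This is not $0$, since $c$ is not a meridian of $H$, and it is not $2$, since $a$ is not exceptional. The claim is proved.

\smallskip
Let $\{x,y\}$ and $p/q$ be as in the claim. The class $g$ also fixes the slope $\infty$, the only one that is a meridian of $H$. By (F2), it acts on slopes by
\[
t\mapsto\varepsilon t+n,\qquad n\in\Z,
\]
where $\varepsilon=1$ if $g$ preserves orientation and $\varepsilon=-1$ otherwise. As $q\geq3$, the number $2p/q$ is not an integer. So $\varepsilon=1$, and then $n=0$.

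One of $g,\iota g$ preserves the side $x^+$, and by (F2) and (F3) it equals $\tau_x^k\tau_y^l$ for some $k,l$. Both $g$ and $\iota$ preserve the kernel of $H_1(\Sigma)\to H_1(H)$, which contains $u$ and $v$. Hence $u\pm kx$ and $v\pm ly$ lie in this kernel too. But $x,y$ form a basis of $H_1(H)$, so $k=l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We use the notation of Section \ref{sec:unknotting}. Let $f$ be a homeomorphism of $\pair$. Since $A$ is unique, we may isotope $f$ so that it preserves $A$ and $\rnbhd A$. It then preserves $W$ and $A^+\cup A^-$. It also preserves $A_\alpha$, because $\alpha$ bounds a disk in $\HK$ and $\beta$ does not. By Lemmas \ref{lm:meridians} and \ref{lm:second}, Theorem \ref{teo:stabilizer} applies to $\{a^+,a^-\}$, so $f|_\Sigma$ is isotopic to the identity or to $\iota$.

One of $a^\pm$, say $a^+$, is non-separating. If $f|_\Sigma$ were isotopic to $\iota$, it would preserve $A^+$ and exchange its two boundary circles. Only one of these lies on $A_\alpha$, so this is impossible.

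Thus $f|_\Sigma$ is isotopic to the identity, and by (F3) the isotopy can be chosen to preserve $A^+\cup A^-$. Extend it, using collars, first over $A_\alpha\cup A_\beta$ and then over $\HK$, $\rnbhd A$ and $H$. We may now assume that $f$ fixes $\Sigma$ pointwise. After a further isotopy relative to $\Sigma$, it acts on $A_\alpha$ and $A_\beta$ as twists $\tau_\alpha^m$ and $\tau_\beta^n$.

The circles $\alpha,\beta$ are parallel longitudes of the solid torus $\rnbhd A$, over which $f$ extends. Hence $m+n=0$. With $\mu$ as in Lemma \ref{lm:boundary}, the meridian $f(\mu)$ of $\HK$ is homologous to $\mu\pm n(\mu\cdot\beta)\beta$. Since $\mu\cdot\beta\neq0$ and $\beta$ has infinite order in $H_1(\HK)$, we get $n=0$, and so $m=0$.

Now $f$ fixes the boundaries of the three handlebodies $\HK$, $\rnbhd A$ and $H$ pointwise. By (F4), it is isotopic to the identity through homeomorphisms of $\pair$.
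\end{proof}

\begin{remark}
Uniqueness was used only to arrange $f(A)=A$ and to exclude the exceptional pair. So for any unknotting annulus $A$ of type $2$ of an irreducible $\pair$, the stabilizer in $\Sym\HK$ of the isotopy class of $A$ is trivial unless $\{a^+,a^-\}$ is exceptional. By Lemma \ref{lm:second}, it is always trivial when $\alpha$ is non-separating.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akb:08} E. Akbas, \emph{A presentation for the automorphisms of the $3$-sphere that preserve a genus two Heegaard splitting}, Pacific J. Math. \textbf{236} (2008), 201--222.

\bibitem{Ber:20} J. Berge, \emph{Distinguished waves and slopes in genus two}, arXiv:2011.11697.

\bibitem{Cho:08} S. Cho, \emph{Homeomorphisms of the $3$-sphere that preserve a Heegaard splitting of genus two}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1113--1123.

\bibitem{ChoKod:13} S. Cho, Y. Koda, \emph{Topological symmetry groups and mapping class groups for spatial graphs}, Michigan Math. J. \textbf{62} (2013), 131--142.

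\bibitem{ChoMcC:09} S. Cho, D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{FarMar:11} B. Farb, D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2011.

\bibitem{FunKod:20} K. Funayoshi, Y. Koda, \emph{Extending automorphisms of the genus-$2$ surface over the $3$-sphere}, Q. J. Math. \textbf{71} (2020), 175--196.

\bibitem{Goe:33} L. Goeritz, \emph{Die Abbildungen der Brezelfl\"ache und der Vollbrezel vom Geschlecht $2$}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 244--259.

\bibitem{HaaSus:89} A. Haas, P. Susskind, \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. \textbf{105} (1989), 159--165.

\bibitem{HomOchTak:80} T. Homma, M. Ochiai, M. Takahashi, \emph{An algorithm for recognizing $S^3$ in $3$-manifolds with Heegaard splittings of genus two}, Osaka J. Math. \textbf{17} (1980), 625--648.

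\bibitem{Kob:99} T. Kobayashi, \emph{Classification of unknotting tunnels for two bridge knots}, Geom. Topol. Monogr. \textbf{2} (1999), 259--290.

\bibitem{Kod:15} Y. Koda, \emph{Automorphisms of the $3$-sphere that preserve spatial graphs and handlebody-knots}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 1--22.

\bibitem{KodOza:15} Y. Koda, M. Ozawa, \emph{Essential surfaces of non-negative Euler characteristic in genus two handlebody exteriors}, with an appendix by C. Gordon, Trans. Amer. Math. Soc. \textbf{367} (2015), 2875--2904.

\bibitem{KodOzaWan:25} Y. Koda, M. Ozawa, Y.-S. Wang, \emph{On symmetry and exterior problems of knotted handlebodies}, arXiv:2506.06713.

\bibitem{MasMin:00} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{Sch:04} M. Scharlemann, \emph{Automorphisms of the $3$-sphere that preserve a genus two Heegaard splitting}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 503--514.

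\bibitem{Wal:68} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem{Wan:21} Y.-S. Wang, \emph{Unknotting annuli and handlebody-knot symmetry}, arXiv:2104.04272.

\bibitem{Wan:23} Y.-S. Wang, \emph{Rigidity and symmetry of cylindrical handlebody-knots}, Osaka J. Math. \textbf{60} (2023), 267--304.

\bibitem{Wan:24} Y.-S. Wang, \emph{JSJ decomposition for handlebody-knots}, J. Math. Soc. Japan (2024), doi:10.2969/jmsj/90869086.

\bibitem{Yag:05} T. Yagasaki, \emph{Homotopy types of the components of spaces of embeddings of compact polyhedra into $2$-manifolds}, Topology Appl. \textbf{153} (2005), 174--207.

\end{thebibliography}

\end{document}
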